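\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\U{\mathcal U}
\def\C{\mathcal C}
\def\PP{\mathbb P}
\def\AA{\mathbb A}
\def\DCF{\operatorname{DCF}}
\def\ccm{\operatorname{CCM}}
\def\dcl{\operatorname{dcl}}
\def\acl{\operatorname{acl}}
\def\tp{\operatorname{tp}}
\def\aut{\operatorname{Aut}}
\def\RM{\operatorname{RM}}
\def\nmdeg{\operatorname{nmdeg}}

\title[Bounding nonminimality without classification]{The degree of nonminimality is at most~$2$, without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simpler proof is given of the theorem of Freitag, Jaoui and Moosa that, in differentially closed fields of characteristic zero, the nonminimality of a type is witnessed by two of its realisations, and by one if the parameters are constant.
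The classification of $2$-transitive algebraic group actions, and the reduction to such actions, are replaced by a short argument about a curve preserved by a Borel subgroup.
The first assertion is also obtained in a more general setting.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In~\cite{nmdeg}, Freitag and Moosa asked how many solutions of an algebraic differential equation have to be named before a failure of minimality becomes visible.
Their invariant makes sense in any stable theory:

\begin{definition}
For a stationary type $p\in S(A)$ with $U(p)>1$, the {\em degree of nonminimality} $\nmdeg(p)$ is the smallest $d\geq 1$ for which $p$ has a nonalgebraic forking extension to $A$ together with some $d$ realisations of~$p$.
When $U(p)\leq 1$ it is defined to be~$0$.
\end{definition}

For differentially closed fields of characteristic zero ($\DCF_0$) they obtained the bound $U(p)+1$, which was then used to prove strong minimality in~\cite{df} and~\cite{cdfn}.
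Freitag, Jaoui and Moosa~\cite{fjm} went on to find the optimal bound, and the purpose of this note is to give a simpler proof of their result:

\begin{theorem*}
In $\DCF_0$, every stationary type $p\in S(A)$ of finite rank satisfies $\nmdeg(p)\leq 2$.
If $A$ consists of constants then $\nmdeg(p)\leq 1$.
\end{theorem*}

The value $2$ is attained; see~\cite[\S4.2]{nmdeg}.

The proof in~\cite{fjm} replaces $p$ by a type whose binding group is $2$-transitive.
It then invokes Knop's classification~\cite{knop} of the $2$-transitive algebraic group actions, according to which the realisations form an affine or a projective space.
The line through two of them supplies the forking extension.
The same route is taken in~\cite{bfm}, and Knop's theorem also underlies the related result of~\cite{c3c2}.

We use neither the classification nor $2$-transitivity.
The point is that one does not need a line: any infinite proper subvariety preserved by the stabiliser of two points will do (Lemma~\ref{descent}).
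Such a subvariety exists whenever a connected linear group fixes two points of an irreducible variety of dimension at least~$2$ that it acts on inside a projective space (Proposition~\ref{twopoints}).
This takes three paragraphs to prove, from the Lie--Kolchin theorem, the completeness of the flag variety, and complete reducibility.

As in~\cite{fjm}, the argument for the first clause applies also to several commuting derivations ($\DCF_{0,m}$) and to compact complex manifolds ($\ccm$).
Section~\ref{general} gives the general statement.

\begin{remark}
Several ingredients are borrowed.
The reduction to the internal case (Lemma~\ref{internal}) is due to Freitag and Moosa~\cite{nmdeg}, and rests on an argument of Moosa and Pillay~\cite[Proposition~2.3]{mp}; we include a proof.
Lemma~\ref{descent} combines two devices from~\cite{fjm}, namely descent by stable embeddedness and the specialisation of constants.
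For the second clause we follow the Picard--Vessiot argument in the proof of~\cite[Theorem~3.9]{c3c2}, with a shorter ending.
On the geometric side, the closest result we know is Ahiezer's description of complete normal varieties in which the complement of an open orbit has an isolated point~\cite{ahiezer} (see also~\cite[\S2]{andreatta}).
The middle step of Proposition~\ref{twopoints} is essentially the case of curves of Horrocks' theorem~\cite{horrocks} that unipotent groups have connected fixed loci on connected complete varieties.
Neither of these two theorems is used.
\end{remark}

\bigskip
\section{The proof}
\label{proof}

\noindent
Let $\U$ be a large saturated model of a complete totally transcendental theory that eliminates imaginaries and $\exists^\infty$.
Let $\C$ be a $0$-definable pure algebraically closed field of characteristic zero, and assume that all non locally modular minimal types are nonorthogonal to~$\C$.
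The field of constants in $\DCF_0$ is an example~\cite{marker, pz}.
By purity and stable embeddedness, a $B$-definable subset of $\C^m$ is constructible over $\dcl(B)\cap\C$.
In particular, if it is nonempty then it has a point in $\acl(B)$.
Our general references are~\cite{gst} for stability theory and~\cite{springer} for linear algebraic groups.

Forking and algebraicity depend only on algebraic closures.
So $\nmdeg(p)$ does not change if we pass from $A$ to $\acl(A)$, or from $p=\tp(a/A)$ to an {\em interalgebraic} type, that is, to $\tp(e/A)$ with $\acl(Ae)=\acl(Aa)$.
For the rest of this section we may therefore assume that $A=\acl(A)$, and we fix $p\in S(A)$ of finite rank with $\nmdeg(p)>1$.
Note that $U(p)>1$.

\begin{lemma}
\label{internal}
The type $p$ is interalgebraic with a $\C$-internal type $q\in S(A)$ all of whose realisations have the same type over $A\cup\C$.
\end{lemma}

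\begin{proof}
Let $a\models p$. We claim that
\begin{equation}
\tag{$\dagger$}
a\in\acl(Ae)\quad\text{for every }e\in\acl(Aa)\setminus A.
\end{equation}
If this fails for $e$, take $a'\models\tp(a/\acl(Ae))$ independent from $a$ over $Ae$.
Then $a'\notin\acl(Aa)$, while $a'$ and $a$ are dependent over $A$ because $e\in\acl(Aa)\cap\acl(Aa')$.
So $\tp(a'/Aa)$ contradicts $\nmdeg(p)>1$.

Whenever $p$ is nonorthogonal to a member of an $A$-invariant family $\mathcal P$ of partial types, there is $e\in\dcl(Aa)\setminus A$ with $\tp(e/A)$ internal to $\mathcal P$ \cite[Corollary~7.4.6]{gst}.
By~($\dagger$), this type is interalgebraic with~$p$.

Having finite rank, $p$ is nonorthogonal to some minimal type~$r$.
Suppose that $r$ is locally modular, hence one-based, and let $\mathcal P$ consist of its $A$-conjugates.
Then $p$ is almost internal to one-based types, and so is one-based~\cite[Corollary~12]{wagner}.
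This means that the canonical base of $\tp(a/B)$ lies in $\acl(Aa)$ for all algebraically closed $B\supseteq A$.
Choosing $\tp(a/B)$ to be nonalgebraic and to fork over $A$, we get a canonical base that violates~($\dagger$).
So $r$ is not locally modular, and $p$ is nonorthogonal to~$\C$.
Taking $\mathcal P=\{\C\}$ now gives a $\C$-internal type $q=\tp(e/A)$ interalgebraic with~$p$.

Finally, $\dcl(Ae)\cap\C\subseteq A$, as otherwise ($\dagger$) would give $U(p)\leq 1$.
Hence every $Ae$-definable subset of $\C^m$ is $A$-definable, so that $q$ determines $\tp(e/A\cup\C)$.
\end{proof}

Replace $p$ by $q$, and put $\Omega:=p(\U)$.
Let $\Gamma$ be the binding group, that is, the group of permutations of $\Omega$ induced by $\aut(\U/A\cup\C)$.
We use the following standard facts.
First, $\Gamma$ is a definable $\C$-internal group acting relatively definably on $\Omega$ \cite[\S7.4]{gst}, so that, over additional parameters, it can be identified with an algebraic group over~$\C$ \cite[Theorem~4.13]{poizat}.
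Second, by stable embeddedness, for any small set $B$ the orbits of $\aut(\U/B\cup\C)$ are the types over $B\cup\C$, and a definable set invariant under this group is definable over $B\cup\C$ \cite[Appendix]{ch}.

In particular $\Gamma$ is transitive on $\Omega$, which is therefore an $A$-definable set.
Its Morley rank satisfies $\RM(\Omega)\geq U(p)\geq 2$, and its Morley degree is $1$ by stationarity.
It follows that the identity component $G:=\Gamma^\circ$ is transitive as well.
For a tuple $\bar a$ from $\Omega$ we write $G_{\bar a}^\circ$ for the identity component of its stabiliser.

\begin{lemma}
\label{descent}
Let $\bar a\in\Omega^d$ with $d\geq 1$.
If $G_{\bar a}^\circ$ preserves an infinite definable set $D\subseteq\Omega$ with $\RM(D)<\RM(\Omega)$, then $\nmdeg(p)\leq d$.
\end{lemma}

\begin{proof}
Replacing $D$ by the union of its finitely many translates under $\Gamma_{\bar a}$, we may assume that it is invariant under $\aut(\U/A\bar a\cup\C)$.
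So $D=\theta(\U,c)$ for some formula $\theta$ over $A\bar a$ and some $c\in\C^m$.
The set of $c'\in\C^m$ for which $\theta(\U,c')$ is an infinite and coinfinite subset of $\Omega$ is $A\bar a$-definable and contains $c$.
It therefore has a point in $\acl(A\bar a)$.
Thus $\Omega$ splits into two infinite $\acl(A\bar a)$-definable sets, and $p$ has two distinct nonalgebraic extensions to $\acl(A\bar a)$.
By stationarity one of them forks, and its restriction to $A\bar a$ is still nonalgebraic and forking.
\end{proof}

Here is the statement that takes the place of Knop's theorem.

\begin{proposition}
\label{twopoints}
Let $W$ be a finite dimensional representation of a connected linear algebraic group $H$ over $\C$, and let $X\subseteq\PP(W)$ be an irreducible, locally closed, $H$-stable subvariety with $\dim X\geq 2$.
If $H$ fixes two distinct points $a,b\in X$, then $X$ has a closed $H$-stable subset $Y$ with $0<\dim Y<\dim X$.
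\end{proposition}

\begin{proof}
Suppose not. We may assume that $X$ spans $\PP(W)$.
Let $B$ be a Borel subgroup of~$H$.
The Lie--Kolchin theorem, applied to $W$ modulo the line $a$, gives a complete flag of $B$-stable linear subspaces $\{a\}=L_0\subset L_1\subset\dots\subset L_N=\PP(W)$.
The dimension of $X\cap L_i$ at $a$ rises from $0$ to $\dim X$ in steps of at most~$1$, so some $X\cap L_i$ has a one-dimensional irreducible component $S$ through~$a$.
Being connected, $B$ preserves~$S$.
Now $HS$ is the projection to $X$ of the closed subset $\{(hB,x):h^{-1}x\in S\}$ of $H/B\times X$, and $H/B$ is complete, so $HS$ is closed in~$X$.
It is also infinite and $H$-stable, whence $HS=X$.
Since $b$ is fixed by $H$, it follows that $b\in S$.

Let $R\subseteq B$ be the unipotent radical of $H$, and suppose that it moves some $s\in S$.
As a variety $R$ is an affine space, so there is a nonconstant morphism $\AA^1\to Rs\subseteq S$.
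This extends to a surjection from $\PP^1$ onto the closure of $S$, and so $Rs$ omits at most one point of~$S$.
But it omits both $a$ and~$b$.
Hence $R$ fixes $S$ pointwise and, being normal, it fixes $HS=X$ pointwise.
As $X$ spans $\PP(W)$, and $1$ is the only eigenvalue of a unipotent operator, $R$ acts trivially on~$W$.

So $W$ is a representation of the reductive group $H/R$, and is completely reducible.
The lines $a$ and $b$ are distinct subrepresentations, so some $H$-stable hyperplane contains $b$ but not~$a$.
It meets $X$ in a closed $H$-stable subset of dimension $\dim X-1$, a contradiction.
\end{proof}

We can now prove the first clause of the Theorem.
Fix distinct $a,b\in\Omega$.

The centre $Z$ of $G$ is finite.
Indeed, $Z$ acts freely because $G$ is faithful and transitive, and $G_a$ fixes the orbit $Za$ pointwise.
Were $Z$ infinite, Lemma~\ref{descent}, applied to a strongly minimal subset of $Za$, would give $\nmdeg(p)\leq 1$.
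A connected algebraic group is linear modulo its centre~\cite[Theorem~13]{ros}, so it follows that $G$ is linear.

By Chevalley's theorem, the closed subgroup $G_a$ is the stabiliser of a point $x\in\PP(W)$, for some representation $W$ of~$G$.
The map $ga\mapsto gx$ identifies $\Omega$, definably and $G$-equivariantly, with the irreducible locally closed subvariety $X:=Gx$.
Here $\dim X=\RM(\Omega)\geq 2$.
Proposition~\ref{twopoints}, with $H=G_{a,b}^\circ$, provides a set to which Lemma~\ref{descent} applies.
Hence $\nmdeg(p)\leq 2$.

For the second clause, suppose that $\U\models\DCF_0$, with derivation $\delta$ and field of constants $\C$, and that $A\subseteq\C$.
So $k:=A$ is an algebraically closed field of constants.
We have just seen that $\nmdeg(p)>1$ forces $\Gamma$ to be linear, and $G$ to be infinite with finite centre.
To reach a contradiction it suffices to show that $\Gamma$ is commutative.

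By internality there are a finite tuple $e$ from $\Omega$ and a $k$-definable function $f$ with $\Omega\subseteq f(e,\C^m)$.
This is a first-order condition on $e$ over $k$, so we may take $e$ in a differential closure of~$k$.
Then $K:=k\langle e\rangle$ has field of constants $k$, and every $k$-conjugate of $e$ lies in the compositum $K\C=\dcl(\Omega\cup\C)$.
That is, $K/k$ is strongly normal, with Galois group $\aut_\delta(K\C/\C)=\Gamma$.
By a theorem of Kolchin~\cite[Chapter~VI]{kolchin}, a strongly normal extension with algebraically closed constants and linear Galois group is a Picard--Vessiot extension.
So $K$ is differentially generated over $k$ by a fundamental system of solutions of an equation $P(\delta)y=0$, where $P\in k[t]$.

Let $V$ be the finite dimensional $\C$-vector space of solutions of this equation in~$\U$.
Then $\Gamma$ acts faithfully and linearly on~$V$.
Since $P$ has constant coefficients, $\delta$ is itself a linear operator on $V$, and $\Gamma$ commutes with it.
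The eigenspaces of $\delta$ are one-dimensional, because the ratio of two nonzero solutions of $\delta y=\lambda y$ is constant.
So every operator on $V$ that commutes with $\delta$ is a polynomial in $\delta$, and $\Gamma$ is commutative.
\qed

\bigskip
\section{Remarks on the hypotheses}
\label{general}

\noindent
The proof of the first clause also recovers its general form, \cite[Theorem~3.1(a)]{fjm}, in which the field may vary and may have positive characteristic:

\begin{theorem}
Let $T$ be a complete totally transcendental theory that eliminates imaginaries and $\exists^\infty$, and let $A$ be a set of parameters.
If every non locally modular minimal type is nonorthogonal to an $A$-definable pure algebraically closed field, then every stationary $p\in S(A)$ of finite rank has $\nmdeg(p)\leq 2$.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{internal}, choose $\C$ nonorthogonal to $r$, once $r$ is known not to be locally modular.
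After that, the characteristic matters only in the last paragraph of the proof of Proposition~\ref{twopoints}, where we can use a hypersurface instead of a hyperplane.
Twisting $W$ by a character, assume that $H$ fixes a vector $v$ spanning~$a$.
By Haboush's theorem~\cite{haboush}, the invariants of a reductive group separate disjoint closed stable subsets of $W$ \cite[Lemma~3.3]{newstead}.
So some $H$-invariant polynomial vanishes on the line $b$ but not at $v$, and the same is true of one of its homogeneous components.
The zero set of that component is an $H$-stable hypersurface containing $b$ but not~$a$.
\end{proof}

The axiomatic form of the second clause, \cite[Theorem~3.1(b)]{fjm}, takes the existence of central elements in binding groups as a hypothesis.
It does not depend on Knop's classification, and we do not revisit it.

Finally, in $\DCF_0$ the assumption of finite rank can be dropped.
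If $p=\tp(a/A)$ has infinite rank, then some coordinate $y$ of $a$ is differentially transcendental over~$A$.
Then $e=\delta y$ violates~($\dagger$), whose proof made no use of finite rank, and so $\nmdeg(p)=1$.

\end{document}
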